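# A short proof of reconstruction and stability for conductivities in $H^{3/2,2n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarikere proved that a conductivity in $H^{3/2,2n}$ that equals $1$ near the boundary can be reconstructed from its Dirichlet-to-Neumann map, with logarithmic stability under a slightly stronger a priori bound. We give a short proof of both statements. It takes place in $H^1$ of a cube, where the two operator estimates needed follow from the inequalities of Hölder, Sobolev and Bessel. A separate complement shows that the stronger a priori bound is unnecessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain, and let $T$ be the trace on $\partial\Omega$. All pairings are bilinear. The Dirichlet-to-Neumann map of a conductivity $\gamma$ is the symmetric operator $\Lambda_\gamma:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ given by
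$$\langle\Lambda_\gamma Tu,Tv\rangle=\int_\Omega\gamma\nabla u\cdot\nabla v,\qquad u,v\in H^1(\Omega),\quad \operatorname{div}(\gamma\nabla u)=0 .$$

Write $H^{t,p}$ for the Bessel potential spaces, with the quotient norm on $\Omega$. Fix $0<c<1$ and $M>0$. For $0<s\le\frac12$, let $\mathcal A_s$ be the set of real functions $\gamma$ such that
$$c<\gamma<c^{-1},\qquad \|\gamma\|_{H^{2-s,n/s}(\Omega)}\le M,\qquad \gamma=1\text{ outside some compact }D\subset\Omega .$$
The set $D$ may depend on $\gamma$. The case $s=\frac12$ is the space $H^{3/2,2n}$.

**Theorem** (Tarikere [19, Theorem 1.1]).

**(a)** *Every $\gamma\in\mathcal A_{1/2}$ can be determined constructively from $\Lambda_\gamma$, without knowledge of $c$, $M$ or $D$.*

**(b)** *Let $0<s<\frac12$ and $0\le\alpha<1$. There are $C=C(\Omega,n,c,M,s,\alpha)$ and $\sigma=\sigma(n,s,\alpha)\in(0,1)$ such that, for all $\gamma_1,\gamma_2\in\mathcal A_s$,*
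$$\|\gamma_1-\gamma_2\|_{C^\alpha(\overline\Omega)}\le C\big(|\log d|^{-\sigma}+d\big),\qquad d=\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{H^{1/2}\to H^{-1/2}} .\tag{1}$$

Our procedure in (a) is the explicit formula (12), followed by one linear Dirichlet problem.

### Previous results

For smooth conductivities, uniqueness is due to Sylvester and Uhlmann [18], reconstruction to Nachman [12] and Novikov [14], and stability to Alessandrini [1].

Uniqueness is now known in $W^{1,n}$, by Haberman [8] for $n=3,4$ and by a preprint of Chen, Jiang, Liu and Tao [6] for all $n\ge4$. Liu [11] has announced uniqueness for certain Hölder classes when $n=3$. These uniqueness statements do not give (a) or (b).

García and Zhang [7] proved reconstruction for $C^1$ conductivities, and Caro, García-Ferrero and Rogers [5] for Lipschitz ones. Neither class contains $\mathcal A_{1/2}$, whose members can have unbounded gradients. Part (b) also follows from the $C^{1,\varepsilon}$ stability theorem of Caro, García and Reyes [4]. These three papers use the Bourgain-type spaces and averaging of Haberman and Tataru [9]. Tarikere's proof avoids those tools, and it is the only earlier proof of the whole theorem that I know.

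### What is new

The main contribution is a simpler proof, given in §§2–5. It uses no result from the inverse problems literature as a black box, and it uses no Carleman estimate, averaging or Fredholm theory.

| Step | In [19] | Here |
|---|---|---|
| Regularity of the potential | Composition and zero-extension theorems in fractional spaces | First differences |
| Multiplication by the potential | Kato–Ponce inequality | Product rule, Hölder and Sobolev |
| Green operator | Quoted Sylvester–Uhlmann estimates, extended to weighted spaces of negative order | Bessel's inequality in $H^1$ |
| Boundary equation | Jump relations, an exterior problem, a three-way equivalence | The identity (11) |
| Stability | Separate remainder estimates and an auxiliary elliptic problem | The estimate already used for (a), and the identity (15) |

In §6 we also prove that **(b) holds at $s=\frac12$, with $\sigma$ depending only on $n$ and $\alpha$**. This case includes non-Lipschitz conductivities and is not covered by [4] or [19]. I have not been able to consult the recent low-regularity preprint [16], and I claim no priority over it for this complement.

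The overall strategy is the classical one of [1, 12, 14, 18], and the individual devices have precedents. The shifted Fourier lattice is Hähner's [10], and the weak form of the potential is Brown's [3]. Mollification at a scale tied to the large parameter appears in [9, 15]. Factorizations like (11) go back to Nachman; see [13, §6]. Identity (15) is of Picone type, as in [2]. Lemma 1 uses Kolmogorov's chaining argument.

### Conventions and standard facts

Let $B_R$ be the ball of radius $R$ about $0$. After a dilation we may assume $\overline\Omega\subset B_1$. Conductivities are extended by $1$ outside $\Omega$. Constants $C$ may depend on $\Omega,n,c,M,s$ and on the exponents in use, but never on $D$ or on the parameters $\xi,\tau$ below. We write $\|\cdot\|_p$ for $L^p$ norms, $\delta_yE=E(\cdot+y)-E$, and $\hat q(\xi)=\langle q,e^{-ix\cdot\xi}\rangle$.

Besides the basic theory of first-order Sobolev spaces, we use two facts about $H^{t,p}(\mathbb R^n)$, for $0<t<1$ and $1<p<\infty$:
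$$\|\delta_yE\|_p\le C|y|^t\|E\|_{H^{t,p}};\qquad \|E\|_m\le C\|E\|_{H^{t,p}}\ \text{ if } tp\ge n,\ p\le m<\infty .\tag{2}$$
Both follow from Young's inequality and the standard bounds on the Bessel kernel [17, Chapter V]. Since test functions are dense, the first also gives $\|\delta_yE\|_p=o(|y|^t)$ as $y\to0$, for each fixed $E$.

## 2. The potential

Let $\gamma\in\mathcal A_s$ with $0<s\le\frac12$. Put $t=1-s\ge\frac12$ and $p=n/s\ge2n$. Let $E$ be the gradient of an extension of $\gamma|_\Omega$ whose $H^{2-s,p}(\mathbb R^n)$ norm is at most $2M$. Then $\nabla\gamma=1_\Omega E$, so (2) gives
$$\|\nabla\gamma\|_m\le C\qquad\text{for each }1\le m<\infty. \tag{3}$$

Define $a=\nabla\gamma/(2\gamma)$ and $q=\operatorname{div}a+|a|^2$, that is,
$$\langle q,w\rangle=\int_\Omega\big(|a|^2w-a\cdot\nabla w\big).$$
By (3) and the Sobolev inequality, this makes sense for $w=uv$ with $u,v\in H^1(\Omega)$. For the same reason, multiplication by $\gamma^{\pm1/2}$ is bounded on $H^1(\Omega)$. It also preserves traces. Since $\gamma^{1/2}\nabla(\gamma^{-1/2}u)=\nabla u-au$,
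$$\int_\Omega\gamma\,\nabla(\gamma^{-1/2}u)\cdot\nabla(\gamma^{-1/2}v)=\int_\Omega\nabla u\cdot\nabla v+\langle q,uv\rangle .$$

Call $u\in H^1(\Omega)$ a *$q$-solution* if $(-\Delta+q)u=0$ in $\Omega$, meaning that the right side vanishes for all $v\in H^1_0(\Omega)$. The $q$-solutions are thus $\gamma^{1/2}$ times the solutions of the conductivity equation. Hence each $f\in H^{1/2}(\partial\Omega)$ is the trace of exactly one $q$-solution, and the one with trace $1$ is $\gamma^{1/2}$. Moreover, for every $q$-solution $u$ and every $v\in H^1(\Omega)$,
$$\langle\Lambda_\gamma Tu,Tv\rangle=\int_\Omega\nabla u\cdot\nabla v+\langle q,uv\rangle. \tag{4}$$

Apart from (3), fractional smoothness enters only through the next lemma.

**Lemma 1.** *For each $\tau\ge1$ we can write $q=\operatorname{div}F+g$, with $F,g$ supported in $B_2$, so that*
$$\varepsilon(\tau):=\tau^{1/2}\|F\|_{2n}+\tau^{-1/2}\|g\|_{2n}\le C\tau^{s-1/2}. \tag{5}$$
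*For fixed $\gamma$, we have $\varepsilon(\tau)\to0$ as $\tau\to\infty$, also when $s=\frac12$.*

*Proof.* We first bound $\delta_y\nabla\gamma$ independently of $D$. Choose the representative of $E$ to vanish everywhere on $\Omega\setminus D$. Then $|\delta_y(1_\Omega E)(x)|$ is at most the oscillation of $E$ over the points $x+\theta y$ with $\theta\in[0,1]$ dyadic. This is clear if both or neither of $x,x+y$ lie in $\Omega$. Otherwise the segment between them meets the open set $\Omega\setminus D$, so $E$ vanishes at one of these points.

Each dyadic $\theta$ is reached from $0$ by at most one step of each length $2^{-j}$, $j\ge 0$, and there are $2^j$ possible steps of that length. Bound the largest of the corresponding $2^j$ increments of $E$ by their $\ell^p$ norm, and integrate in $x$. This gives
$$\|\delta_y\nabla\gamma\|_p\le2\sum_{j\ge0}2^{j/p}\|\delta_{2^{-j}y}E\|_p .$$
Since $t>1/p$, (2) shows that this is at most $C|y|^t$, and is $o(|y|^t)$.

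Next, $|\delta_ya|\le C|\delta_y\nabla\gamma|+C|\nabla\gamma|\,|\delta_y\gamma|$. For $|y|\le1$ these functions are supported in $B_2$, so
$$\|\delta_ya\|_{2n}\le C\|\delta_y\nabla\gamma\|_p+C|y|\,\|\nabla\gamma\|_{4n}^2 .$$
Thus $\omega(h)=\sup_{|y|\le h}\|\delta_ya\|_{2n}$ is at most $Ch^t$ for $h\le1$, and is $o(h^t)$.

Fix $\eta\in C_c^\infty(B_1)$ with integral $1$, and put $\eta_\tau=\tau^n\eta(\tau\,\cdot)$. Take
$$F=a-\eta_\tau*a,\qquad g=\operatorname{div}(\eta_\tau*a)+|a|^2 .$$
Since $\int\eta_\tau=1$ and $\int\nabla\eta_\tau=0$, Minkowski's inequality and (3) give $\|F\|_{2n}\le C\omega(1/\tau)$ and $\|g\|_{2n}\le C\tau\,\omega(1/\tau)+C$. Both claims follow. ∎

## 3. Exponential solutions

Fix $\xi\in\mathbb R^n$ and $\tau\ge\max(1,|\xi|)$. Since $n\ge3$, there are orthonormal coordinates, depending only on $\xi$, in which $\xi_1=\xi_2=0$. In these coordinates put
$$Q=(-\pi,\pi)^n\supset B_2,\qquad \zeta_\pm=-\tfrac i2\xi\pm(\tau,i\lambda,0,\dots,0),\qquad \lambda=\sqrt{\tau^2-|\xi|^2/4}.$$
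Let $\zeta$ denote either of $\zeta_\pm$. Then $\zeta\cdot\zeta=0$, $\operatorname{Re}\zeta=(\pm\tau,0,\dots,0)$ and $|\operatorname{Im}\zeta|=\tau$.

We work in $H=H^1(Q)$ with the Hilbert norm
$$\|u\|^2=\tau\|u\|_2^2+\tau^{-1}\|\nabla u\|_2^2 .$$
Write $\|\cdot\|_*$ for the norm of the dual $H^*$. Define $V:H\to H^*$ by $\langle Vu,v\rangle=\langle q,uv\rangle$.

**Lemma 2.** *We have $\|Vu\|_*\le C\varepsilon(\tau)\|u\|$ and $\|V1\|_*\le C\varepsilon(\tau)$.*

*Proof.* Let $r=2n/(n-1)$, so that $\frac1{2n}+\frac12+\frac1r=1$. Since $\langle q,uv\rangle=\int_Q\big(guv-F\cdot\nabla(uv)\big)$, Hölder's inequality gives
$$\begin{aligned}|\langle q,uv\rangle|&\le\|g\|_{2n}\|u\|_2\|v\|_r+\|F\|_{2n}\big(\|\nabla u\|_2\|v\|_r+\|u\|_r\|\nabla v\|_2\big)\\ &\le\varepsilon(\tau)\big(\|u\|\,\|v\|_r+\|u\|_r\|v\|\big).\end{aligned}\tag{6}$$
By Hölder and Sobolev, $\|u\|_r^2\le\|u\|_2\|u\|_{2n/(n-2)}\le C\|u\|^2$. This proves the first bound. For the second,
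$$|\langle q,v\rangle|\le\|g\|_2\|v\|_2+\|F\|_2\|\nabla v\|_2\le C\varepsilon(\tau)\|v\|.\qquad∎$$

The functions $e_k=(2\pi)^{-n/2}e^{ik\cdot x}$, $k\in(\mathbb Z+\frac12)^n$, form an orthonormal basis of $L^2(Q)$. For $\mu\in H^*$ define
$$P(k)=|k|^2-2i\zeta\cdot k,\qquad G\mu=\sum_k\frac{\langle\mu,e_{-k}\rangle}{P(k)}\,e_k,\qquad K\mu=e^{\zeta\cdot x}G(e^{-\zeta\cdot x}\mu).$$

**Lemma 3.** *We have $\|G\mu\|\le17\|\mu\|_*$, and $-\Delta K\mu=\mu$ as distributions in $Q$. If $z\in H$ has compact support in $Q$, then $K(-\Delta z)=z$.*

*Proof.* The $e_k$ are orthogonal in $H$ as well, with $\|e_k\|^2=\tau+|k|^2/\tau$. Since $|k_1|\ge\frac12$,
$$|\operatorname{Im}P(k)|=2\tau|k_1|\ge\tau\ \text{ for all }k,\qquad \operatorname{Re}P(k)\ge\tfrac12|k|^2\ \text{ for }|k|\ge4\tau. \tag{7}$$
Hence $\|e_k\|^2\le17|P(k)|$. By Bessel's inequality in $H$,
$$\|G\mu\|^2=\sum_k\frac{|\langle\mu,e_{-k}\rangle|^2\|e_k\|^2}{|P(k)|^2}\le17^2\sum_k\frac{|\langle\mu,e_{-k}\rangle|^2}{\|e_{-k}\|^2}\le17^2\|\mu\|_*^2 .$$

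The operator $-\Delta$ multiplies both $e^{\zeta\cdot x}e_k$ and $e^{-\zeta\cdot x}e_{-k}$ by $P(k)$. So for $\varphi\in C_c^\infty(Q)$,
$$\langle-\Delta K\mu,\varphi\rangle=\sum_k\langle\mu,e^{-\zeta\cdot x}e_{-k}\rangle\int_Qe^{\zeta\cdot x}\varphi\,e_k=\langle\mu,\varphi\rangle ,$$
because the Fourier series of $e^{\zeta\cdot x}\varphi$ converges in $H$. Likewise $\langle-\Delta z,e^{-\zeta\cdot x}e_{-k}\rangle=P(k)\int_Qe^{-\zeta\cdot x}z\,e_{-k}$, which gives $K(-\Delta z)=z$. ∎

By Lemmas 2 and 3, there is a constant $\varepsilon_0\in(0,1)$ such that $GV$ has norm at most $\frac12$ on $H$ whenever $\varepsilon(\tau)\le\varepsilon_0$. In that case $I+GV$ and its conjugate $I+KV$ are invertible. For $u=e^{\zeta\cdot x}(1+\psi)$,
$$(I+KV)u=e^{\zeta\cdot x}\quad\Longleftrightarrow\quad(I+GV)\psi=-GV1, \tag{8}$$
and so the solution satisfies $\|\psi\|\le C\varepsilon(\tau)$. Lemma 3 also gives
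$$-\Delta(I+KV)w=(-\Delta+q)w\quad\text{in }\Omega,\qquad w\in H. \tag{9}$$
Since $e^{\zeta\cdot x}$ is harmonic, any solution $u$ of (8) restricts to a $q$-solution.

Now take two conductivities. Let $u_1=e^{\zeta_+\cdot x}(1+\psi_1)$ and $u_2=e^{\zeta_-\cdot x}(1+\psi_2)$ solve (8) for $q_1$ and $q_2$ respectively, and put $\varepsilon=\varepsilon_1(\tau)+\varepsilon_2(\tau)$. By (4) and the symmetry of $\Lambda_{\gamma_2}$,
$$\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})Tu_1,Tu_2\rangle=\big\langle q_1-q_2,\;e^{-ix\cdot\xi}(1+\psi_1)(1+\psi_2)\big\rangle .$$
Multiplication by $e^{-ix\cdot\xi}$ has norm at most $2$ on $H$, because $|\xi|\le\tau$. Lemma 2 therefore yields
$$\big|\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})Tu_1,Tu_2\rangle-(\hat q_1-\hat q_2)(\xi)\big|\le C\varepsilon\big(\|\psi_1\|+\|\psi_2\|+\|\psi_1\|\,\|\psi_2\|\big). \tag{10}$$
When $\varepsilon\le\varepsilon_0$, the right side is at most $C\varepsilon^2$. Both parts of the theorem follow from this estimate.

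## 4. Proof of (a)

Let $\gamma\in\mathcal A_s$ with $0<s\le\frac12$, and fix $\xi$. By Lemma 1, $\varepsilon(\tau)\le\varepsilon_0$ for all large $\tau$. Take $\zeta=\zeta_+$, and put
$$N=\Lambda_\gamma-\Lambda_1,\qquad S=TKT^*:H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega),$$
where $\Lambda_1$ is the map of the constant conductivity $1$. The operator $S$ does not depend on $\gamma$. Explicitly,
$$S\beta=(2\pi)^{-n}\sum_{k\in(\mathbb Z+1/2)^n}\frac{\langle\beta,Te^{-(\zeta+ik)\cdot x}\rangle}{|k|^2-2i\zeta\cdot k}\;Te^{(\zeta+ik)\cdot x}.$$

Let $w$ be a $q$-solution and $h$ the harmonic function in $\Omega$ with the same trace. Extend $z=w-h\in H^1_0(\Omega)$ by zero. The functional $Vw\in H^*$ is well defined, since $q$ is supported in $\Omega$. Subtracting (4) for the pair $(1,h)$ from (4) for $(\gamma,w)$ gives
$$T^*NTw=-\Delta z+Vw\quad\text{in }H^*.$$
Apply $TK$. Since $TK(-\Delta z)=Tz=0$, we obtain
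$$(I+SN)\,Tw=T\,(I+KV)w. \tag{11}$$

The invertible operator $I+KV$ fixes every function that vanishes in $\Omega$. It therefore induces a bijection of the quotient space $H^1(\Omega)$. By (9), this bijection maps the $q$-solutions onto the harmonic functions. The trace identifies each of these two spaces with $H^{1/2}(\partial\Omega)$. So (11) shows that **$I+SN$ is invertible on $H^{1/2}(\partial\Omega)$**. It also shows that the solution of (8) has trace
$$Tu=(I+SN)^{-1}Te^{\zeta_+\cdot x}.$$

Apply (10) with $\gamma_1=\gamma$ and $\gamma_2=1$, so that $u_2=e^{\zeta_-\cdot x}$. Since $\varepsilon(\tau)\to0$,
$$\boxed{\ \hat q(\xi)=\lim_{\tau\to\infty}\big\langle N(I+SN)^{-1}Te^{\zeta_+\cdot x},\;Te^{\zeta_-\cdot x}\big\rangle\qquad(\xi\in\mathbb R^n).\ }\tag{12}$$
The right side involves only $\Omega$ and $\Lambda_\gamma$. Fourier inversion gives $q$. By §2, $\gamma^{1/2}$ is then the unique $q$-solution with trace $1$. ∎

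The inverse in (12) can be computed by iteration. For any invertible operator $A$ on a Hilbert space, $A^{-1}=\kappa\sum_{j\ge0}(I-\kappa A^*A)^jA^*$, where $\kappa=\|A\|^{-2}$ and $A^*$ is the Hilbert adjoint.

## 5. Proof of (b)

By (3) and Morrey's inequality, $\|\gamma_j\|_{C^\alpha}\le C$. So (1) is trivial when $d$ exceeds a fixed small constant. If $d=0$, §4 gives $\gamma_1=\gamma_2$. We may therefore write $d=e^{-5L}$, with $L$ larger than any fixed constant.

**Low frequencies.** Take $\tau=L$. Since $s<\frac12$, (5) gives $\varepsilon\le CL^{s-1/2}\le\varepsilon_0$. As $\Omega\subset B_1$ and $\|\psi_j\|\le C$,
$$\|Tu_j\|_{H^{1/2}}\le C\|u_j\|_{H^1(\Omega)}\le Ce^{2\tau}.$$
The boundary term in (10) is thus at most $Ce^{4L}d=Ce^{-L}$. With $\nu=1-2s\in(0,1)$, we get
$$|(\hat q_1-\hat q_2)(\xi)|\le CL^{-\nu}\qquad\text{for }|\xi|\le L^{1/2}. \tag{13}$$

**High frequencies.** Apply Lemma 1 with a parameter $\rho\ge1$ in place of $\tau$. By Plancherel's theorem,
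$$\int_{|\xi|>\rho}\frac{|\hat q_j(\xi)|^2}{|\xi|^2}\,d\xi\le C\big(\|F_j\|_2^2+\rho^{-2}\|g_j\|_2^2\big)\le\frac C\rho .$$
Choose $\rho=L^{2\nu/(n+1)}\le L^{1/2}$. Together with (13), this gives
$$\|q_1-q_2\|_{H^{-1}(\mathbb R^n)}\le C\big(\rho^nL^{-2\nu}+\rho^{-1}\big)^{1/2}\le CL^{-\nu/(n+1)}. \tag{14}$$

**From $q$ to $\gamma$.** Substituting $\nabla\gamma_j=2\gamma_ja_j$ into the definition of $q_1-q_2$ gives
$$\langle q_1-q_2,\gamma_2-\gamma_1\rangle=\int_\Omega(\gamma_1+\gamma_2)\,|a_1-a_2|^2 . \tag{15}$$
Let $\phi=\log(\gamma_1/\gamma_2)$. It is supported in $B_1$, and $\nabla\phi=2(a_1-a_2)$. Since $\|\gamma_2-\gamma_1\|_{H^1}\le C$, (14) and (15) give $\|\nabla\phi\|_2^2\le CL^{-\nu/(n+1)}$.

Put $m=2n/(1-\alpha)$. By Morrey's inequality, Cauchy–Schwarz and (3),
$$\|\phi\|_{C^\alpha}^m\le C\|\nabla\phi\|_m^m\le C\|\nabla\phi\|_2\,\|\nabla\phi\|_{2m-2}^{m-1}\le C\|\nabla\phi\|_2 .$$
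Finally, $\gamma_1-\gamma_2=\gamma_2(e^\phi-1)$, where $|\phi|\le C$ and $\|\gamma_2\|_{C^\alpha}\le C$. Hence
$$\|\gamma_1-\gamma_2\|_{C^\alpha}\le C\|\phi\|_{C^\alpha}\le CL^{-\sigma},\qquad\sigma=\frac{\nu}{2m(n+1)} .$$
This proves (1) and completes the proof of the theorem. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### Stability at the endpoint

**Proposition.** *Estimate (1) holds for all $0<s\le\frac12$, with $\sigma=(1-\alpha)/(20n(n+1))$.*

*Proof.* It suffices to prove (13) with $\nu=\frac15$ for large $L$, since the rest of §5 is valid for $s=\frac12$. From Lemma 1 we use only $\varepsilon(\tau)\le C$.

*Step 1: a uniform contraction.* Let $X$ be the Hilbert space of series $u=\sum u_ke_k$ with
$$\|u\|_X^2=\sum_k|P(k)|\,|u_k|^2<\infty .$$
Then $X\subset H$ and $\|u\|^2\le17\|u\|_X^2$. By $\ell^2$ duality, $\|G\mu\|_X=\sup_{\|v\|_X\le1}|\langle\mu,\bar v\rangle|$. By (7),
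$$\sum_k|P(k)|^{-n}\le C\tau^{n-1}\sum_{k_1\in\mathbb Z+1/2}(\tau|k_1|)^{-n}+C\sum_{|k|\ge4\tau}|k|^{-2n}\le\frac C\tau .$$
The exponent $r=2n/(n-1)$ satisfies $\frac1{r'}=\frac12+\frac1{2n}$. The Hausdorff–Young and Hölder inequalities therefore give
$$\|u\|_r\le C\|(u_k)\|_{\ell^{r'}}\le C\tau^{-1/(2n)}\|u\|_X .$$
By (6), $GV$ has norm at most $C\tau^{-1/(2n)}$ on $X$. So once $\tau$ exceeds a constant, (8) has a solution with
$$\|\psi\|^2\le C\|GV1\|_X^2\le C\sum_k\frac{|\hat q(k)|^2}{|P(k)|}. \tag{16}$$

*Step 2: a good value of $\tau$.* We use a one-parameter version of the averaging in [9]. Put $\ell=L/3$, and fix $\xi$ with $|\xi|\le L^{1/2}\le2\ell^{1/2}$. Let $\lambda$ range over $[\ell,2\ell]$, so that $\ell\le\tau\le L$. For $\zeta=\zeta_\pm$,
$$\operatorname{Re}P(k)=|k|^2-\xi\cdot k\pm2\lambda k_2,\qquad|\operatorname{Im}P(k)|\ge\ell .$$
We claim that
$$\frac1\ell\int_\ell^{2\ell}\frac{d\lambda}{|P(k)|}\le\frac{C\log\ell}{\ell+|k|^2}.$$
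For $|k|\le4\ell^{1/2}$, use $|P(k)|\ge\ell$. For larger $k$ we have $|\xi\cdot k|\le|k|^2/2$, and there are two cases.

- If $16\ell|k_2|\le|k|^2$, then $\operatorname{Re}P(k)\ge|k|^2/4$, which suffices.
- Otherwise $|k|<16\ell$. The substitution $y=\operatorname{Re}P(k)$ bounds the average by
$$\frac1{2\ell|k_2|}\int_{|y|\le C\ell^2}\frac{dy}{\sqrt{y^2+\ell^2}}\le\frac{C\log\ell}{|k|^2}.$$

This proves the claim. Lemma 1 with parameter $\ell^{1/2}$, together with Parseval's identity, gives
$$\sum_k\frac{|\hat q(k)|^2}{\ell+|k|^2}\le C\big(\|F\|_2^2+\ell^{-1}\|g\|_2^2\big)\le C\ell^{-1/2}.$$

Add the right sides of (16) for $(q_1,\zeta_+)$ and $(q_2,\zeta_-)$, and average in $\lambda$. For some $\lambda\in[\ell,2\ell]$ we obtain
$$\|\psi_1\|^2+\|\psi_2\|^2\le C\ell^{-1/2}\log\ell\le CL^{-2/5}.$$
For this $\lambda$, the right side of (10) is at most $CL^{-1/5}$. Its boundary term is again at most $Ce^{-L}$, because $\tau\le L$. This proves (13) with $\nu=\frac15$. ∎

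### Schrödinger potentials

The proof also gives the companion result [19, Theorem 1.2]. Let $q\in H^{-s,n/s}(\mathbb R^n)$, $0<s\le\frac12$, have compact support in $\Omega$ and norm at most $M$. Assume that $0$ is not a Dirichlet eigenvalue of $-\Delta+q$.

Put $\Phi=(1-\Delta)^{-1}q$, and fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $\overline\Omega$. Then
$$q=\chi q=\operatorname{div}a+b,\qquad a=-\chi\nabla\Phi,\qquad b=\chi\Phi+\nabla\chi\cdot\nabla\Phi .$$
Here $\|b\|_{2n}\le C$, and (2) bounds the differences of $a$. Mollifying $a$ as before gives Lemma 1, and hence Lemma 2.

For large $\tau$, Lemma 2 gives Gårding's inequality, so the Dirichlet problem is uniquely solvable by the Fredholm alternative. Identity (4) becomes the definition of $\Lambda_q$. The proofs of the reconstruction formula (12) and the stability estimate (14) then apply unchanged.
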